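\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Pro}{\mathbf P}

\begin{document}

\title{On a converse to the Grothendieck--Serre theorem\\ for families of principal $G$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\OO$ be a semi-local ring of a variety over a field $k$ of characteristic zero, with fraction field $K$. If the variety is smooth and $G$ is isotropic, simple and simply connected, then by a theorem of Panin, Stavrova and Vavilov the map
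$$H^1_{\et}(\OO\otimes_kA,G)\to H^1_{\et}(K\otimes_kA,G)$$
has trivial kernel for all Noetherian $k$-algebras $A$. We prove the converse for complete intersections that are regular in codimension three: if the conclusion holds for one split group of large rank, then $\OO$ is regular. For arbitrary singularities the conclusion forces the higher cohomology of all Du Bois complexes to vanish. For vector bundles of large rank on a cone over an algebraically closed field, this vanishing and seminormality are the only obstructions.
\end{abstract}

\section{Introduction}

{\it In this paper $k$ is a field of characteristic zero, rings are commutative, and unlabelled tensor products are taken over $k$.} Recall that a simple group scheme is \emph{isotropic} when it has a subgroup $\mathbb G_m$. A Noetherian ring is \emph{regular in codimension $c$} when its localizations at primes of height at most $c$ are regular. We call it a \emph{complete intersection} when all its local rings are complete intersections.

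Serre \cite{Se} and Grothendieck \cite{Gr} conjectured that over a regular local ring a generically trivial principal bundle under a reductive group scheme is trivial. For isotropic simple simply connected groups on smooth varieties, Panin, Stavrova and Vavilov proved this in families, that is, with an arbitrary Noetherian algebra $A$ of parameters \cite[Thm.~1.1]{PSV}. Their statement has two hypotheses, isotropy and smoothness. Fedorov \cite{F} showed that the first cannot be dropped. We study the second.

The natural candidates for an extension are complete intersections regular in codimension three, since their local rings are factorial \cite[Exp.~XI, Cor.~3.14]{SGA2}. Our main result says that the statement holds for no singular ring of this kind, however large the codimension of the singular locus.

\begin{thm}\label{Main}
Let $X$ be an irreducible affine $k$-variety of dimension $d$, let $\OO$ be its semi-local ring at a finite set of closed points, and let $K=k(X)$. Suppose that $\OO$ is a complete intersection and is regular in codimension three. Fix a split simple simply connected $k$-group $G_0$ of rank at least $3d+6$. The following are equivalent.
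\begin{itemize}
\item[\rm(i)] The ring $\OO$ is regular.
\item[\rm(ii)] For every isotropic simple simply connected $\OO$-group scheme $G$ and every Noetherian $k$-algebra $A$, the map
$$H^1_{\et}(\OO\otimes A,G)\to H^1_{\et}(K\otimes A,G)$$
has trivial kernel.
\item[\rm(iii)] The same holds for $G=G_0$ and every finitely generated $A$.
\end{itemize}
\end{thm}

The obstruction comes from Hodge theory. For a $k$-algebra $R$ essentially of finite type set
$$H^{p,q}(R)=H^q_{\cdh}(\Spec R,\Omega^p_{/k}).$$
This is the $q$-th cohomology module of the $p$-th Du Bois complex.

\begin{defn}
The ring $R$ is \emph{pre-$\infty$-Du Bois} if $H^{p,q}(R)=0$ for all $p\ge0$ and $q>0$. In the language of \cite{SVV}, it is pre-$m$-Du Bois for every $m$.
\end{defn}

We obtain Theorem \ref{Main} by combining two statements. The first applies to all singularities.

\begin{thm}\label{Bundles}
Let $R$ be a domain essentially of finite type over $k$, whose fraction field $K$ has transcendence degree $d$. Suppose that $R$ is not pre-$\infty$-Du Bois. Then there is a finitely generated $k$-algebra $C$ of dimension at most $2d+2$ with the following property. For every split simple simply connected group $G$ of rank at least $3d+6$ there is a principal $G$-bundle $\mathcal G_t$ over $R\otimes C[t]$ such that
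\begin{itemize}
\item[\rm(i)] $\mathcal G_t$ is trivial over $K\otimes C[t]$;
\item[\rm(ii)] $\mathcal G_t$ is trivial at $t=0$;
\item[\rm(iii)] $\mathcal G_t$ is not trivial.
\end{itemize}
\end{thm}

\begin{thm}\label{CI}
Let $R$ be a domain essentially of finite type over $k$ which is a complete intersection and is regular in codimension three. If $R$ is pre-$\infty$-Du Bois, then $R$ is regular.
\end{thm}

For vector bundles of large rank we can say exactly when bundles as in Theorem \ref{Bundles} exist. As usual, $NK_0(S)$ is the kernel of the map $K_0(S[t])\to K_0(S)$ given by $t=0$.

\begin{thm}\label{Criterion}
Let $R$ be a domain essentially of finite type over $k$, with fraction field $K$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] The ring $R$ is seminormal and pre-$\infty$-Du Bois.
\item[\rm(ii)] The map $NK_0(R\otimes A)\to NK_0(K\otimes A)$ is injective for every finitely generated $k$-algebra $A$.
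\item[\rm(iii)] For every such $A$ and every $n>\dim(R\otimes A[t])$, a principal $GL_n$-bundle over $R\otimes A[t]$ is trivial as soon as it is trivial at $t=0$ and over $K\otimes A[t]$.
\end{itemize}
\end{thm}

\begin{cor}\label{Cones}
Let $k$ be algebraically closed, and let $R=k\oplus R_1\oplus R_2\oplus\cdots$ be a finitely generated graded domain with fraction field $K$. The map
$$H^1_{\et}(R\otimes A,GL_n)\to H^1_{\et}(K\otimes A,GL_n)$$
has trivial kernel for all finitely generated $A$ and all $n>\dim(R\otimes A)$ if and only if $R$ is seminormal and pre-$\infty$-Du Bois.

If $R=\bigoplus_{i\ge0}H^0(V,L^i)$ for an ample line bundle $L$ on a smooth connected projective variety $V$, this condition is Bott vanishing:
$$H^q(V,\Omega^p_V\otimes L^i)=0\qquad\text{for all } p\ge0,\ q>0,\ i>0.$$
\end{cor}

\begin{rem}
The algebra $C$ of Theorem \ref{Bundles} is singular in general, and this is the point of the construction. Polynomial parameters detect $H^{p,q}(R)$ in $NK_0$ only for $q\ge p$. For example, complex cones over smooth quadrics are $K_0$-regular by \cite[Thm.~A]{Sh}, yet Theorem \ref{Main} applies to them in every dimension $d\ge4$. We reach the range $q<p$ by multiplying with a cone over a variety of general type.
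\end{rem}

\begin{rem}
Our results have a limited scope. They contribute nothing to the Grothendieck--Serre conjecture for ramified regular rings, and they do not cover positive characteristic or groups of small rank. We also do not determine whether the codimension hypothesis in Theorem \ref{Main} is needed. It is needed in Theorem \ref{CI}: the cones $xy=z^2$ and $xy=zw$ are pre-$\infty$-Du Bois by Lemma \ref{ConeLemma}.
\end{rem}

The related earlier work is as follows.
\par\smallskip
$\bullet$ For regular local rings containing a field, the conjecture was proved by Fedorov and Panin \cite{FP} and by Panin \cite{Pa}, building on \cite{PSV}.
\par\smallskip
$\bullet$ In mixed characteristic, \v Cesnavi\v cius \cite{Ce} treated quasi-split groups over unramified rings. A preprint of Liu \cite{Liu} covers all reductive groups over unramified rings, and one of Guo \cite{Guo} covers quasi-split groups in dimension two.
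\par\smallskip
$\bullet$ Among singular varieties, affine toric varieties carry only trivial vector bundles, by Gubeladze \cite{Gu}. Krishna and Morrow \cite{KM} study substitutes for Gersten injectivity at singular points.
\par\smallskip
$\bullet$ The closest results are regularity criteria that use higher $K$-groups. Corti\~nas, Haesemeyer and Weibel \cite{CHW} proved Vorst's conjecture that $K_{d+1}$-regularity implies regularity. Haesemeyer and Weibel \cite{HW} and Shen \cite{Sh} related $K$-regularity to higher Du Bois singularities, and Shen showed that $K_2$-regular affine complete intersections are regular. Our criterion uses only $K_0$, and so concerns bundles.
\par\smallskip
$\bullet$ Our main tool is the computation of $NK_0$ by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW1}. Section \ref{SecCI} adapts the method of Namikawa and Steenbrink \cite{NS} and of Friedman and Laza \cite{FL}, who relate Du Bois invariants to infinitesimal deformations.

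\section{Differential forms in the cdh-topology}\label{SecForms}

All schemes are separated and essentially of finite type over $k$. We need both relative and absolute forms:
$$H^{p,q}(Y)=H^q_{\cdh}(Y,\Omega^p_{/k}),\qquad H^{p,q}_{\abs}(Y)=H^q_{\cdh}(Y,\Omega^p_{/\QQ}).$$
There is a natural homomorphism of bigraded $k$-algebras $H^{*,*}_{\abs}(Y)\to H^{*,*}(Y)$. We use the following standard facts.
\begin{itemize}
\item[(H1)] Both theories have Mayer--Vietoris sequences for open covers and for abstract blow-up squares \cite[Lect.~12]{MVW}. Cohomology in the cdh-topology commutes with direct sums of sheaves and with filtered limits of schemes along affine maps.
\item[(H2)] On smooth schemes and their localizations, both theories agree with Zariski cohomology \cite[Cor.~2.5]{CHW}.
\item[(H3)] For affine $Y$ of finite type, $H^{p,q}(Y)$ is the module of sections of the coherent sheaf $\mathcal H^q(\underline\Omega^p_Y)$, where $\underline\Omega^p_Y$ is the Du Bois complex \cite[Lem.~2.1]{CHWW2}, \cite{HJ}. Its formation commutes with localization and with extension of $k$. It vanishes if $p>\dim Y$ or $q>\dim Y$.
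\item[(H4)] The ring $H^{0,0}(S)$ is the seminormalization $S^+$ of $S_{\red}$ \cite[Prop.~2.5]{CHWW1}. For a domain $R$ with fraction field $K$, the map $H^{p,0}(R)\to\Omega^p_{K/k}$ is injective \cite[Rem.~3.8, Prop.~4.2]{HJ}.
\end{itemize}

Consider a morphism between two theories on $k$-schemes of finite type, compatible with Mayer--Vietoris sequences as in (H1). If it is bijective on smooth affine schemes, then it is bijective on all schemes. This follows from resolution of singularities, the five lemma and induction on dimension. We refer to this argument as \emph{d\'evissage}.

\begin{lem}\label{Kunneth}
The external product $H^{*,*}(X)\otimes H^{*,*}(Y)\to H^{*,*}(X\times_kY)$ is an isomorphism.
\end{lem}

\begin{proof}
By (H1) we may assume that $X$ and $Y$ are of finite type. The squares in (H1) are stable under products, and external multiplication by a fixed class commutes with the boundary maps up to sign. D\'evissage in each variable reduces us to smooth affine $X$ and $Y$. There the claim is that $\Omega^*_{k[X]/k}\otimes\Omega^*_{k[Y]/k}=\Omega^*_{k[X\times Y]/k}$.
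\end{proof}

The images of $\Omega^a_{k/\QQ}\otimes\Omega^{p-a}_{/\QQ}$ form a finite decreasing filtration $F^a$ of $\Omega^p_{/\QQ}$, compatible with products. On smooth $k$-schemes one has
\begin{equation}\label{Filtration}
F^a/F^{a+1}=\Omega^a_{k/\QQ}\otimes\Omega^{p-a}_{/k}.
\end{equation}
Every scheme is smooth locally in the cdh-topology, so (\ref{Filtration}) also holds for the associated cdh-sheaves; compare \cite[Lem.~4.2]{CHW}.

\begin{lem}\label{Absolute}
Suppose that $H^{j,q}(R)=0$ for all $j<p$ and all $q>0$. Then $H^{p,q}_{\abs}(R)\to H^{p,q}(R)$ is surjective for $q=0$ and bijective for $q>0$.

Consequently, $R$ is pre-$\infty$-Du Bois if and only if $H^{p,q}_{\abs}(R)=0$ for all $p$ and all $q>0$. In particular, this property does not depend on the choice of the ground field.
\end{lem}

\begin{proof}
By (\ref{Filtration}) and the hypothesis, $F^1$ has no higher cohomology on $\Spec R$. This gives the first assertion. The second follows by induction on $p$.
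\end{proof}

\begin{lem}\label{AbsKunneth}
Let $R$ be pre-$\infty$-Du Bois. For each $j$ choose a $k$-linear section $s$ of the surjection $H^{j,0}_{\abs}(R)\to H^{j,0}(R)$. Then for every $k$-scheme $Y$ of finite type the map
$$\bigoplus_{i+j=p}H^{j,0}(R)\otimes H^{i,q}_{\abs}(Y)\to H^{p,q}_{\abs}(\Spec R\times_kY),\qquad \alpha\otimes\beta\mapsto s(\alpha)\times\beta,$$
is bijective.
\end{lem}

\begin{proof}
By d\'evissage we may assume that $Y$ is smooth and affine. Then $Y$ is pre-$\infty$-Du Bois, and so is $\Spec R\times_kY$ by Lemma \ref{Kunneth}. By Lemma \ref{Absolute}, both sides vanish for $q>0$.

Let $q=0$. Filter the target by $F^a$, and the source by $F^a$ on the second factor. The map respects these filtrations. The sheaves (\ref{Filtration}) have no higher cohomology on either scheme, so the map on the $a$-th graded pieces is
$$\bigoplus_{i+j=p}H^{j,0}(R)\otimes\Omega^a_{k/\QQ}\otimes H^{i-a,0}(Y)\to\Omega^a_{k/\QQ}\otimes H^{p-a,0}(\Spec R\times_kY).$$
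Up to signs, this is the isomorphism of Lemma \ref{Kunneth} tensored with $\Omega^a_{k/\QQ}$.
\end{proof}

The link with vector bundles is the following result.

\begin{thm}[{\cite[Thm.~0.4, (0.5), Prop.~4.1]{CHWW1}}]\label{NK}
Let $S$ be essentially of finite type over $k$. Then $NK_0(S)$ is a $\QQ$-vector space, and is the direct sum of the eigenspaces $NK_0^{(i)}(S)$, $i\ge1$, on which the Adams operations $\psi^m$ act by $m^i$. There are isomorphisms, natural in $S$,
$$NK_0^{(1)}(S)\cong(S^+/S_{\red})\otimes_\QQ t\QQ[t],\qquad NK_0^{(r+1)}(S)\cong H^{r,r}_{\abs}(S)\otimes_\QQ t\QQ[t]\quad(r\ge1).$$
\end{thm}

\section{A basic algebra of parameters}

By Theorem \ref{NK}, vector bundles see only the groups $H^{r,r}$. In this section we construct algebras that allow us to move any class to this diagonal. We start with a known computation, compare \cite{CHWW3} and \cite{SVV}.

\begin{lem}\label{ConeLemma}
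Let $V$ be a smooth geometrically connected projective variety with an ample line bundle $L$, and let $B=\bigoplus_{i\ge0}H^0(V,L^i)$. For $q>0$ one has
$$H^{p,q}(B)\cong\bigoplus_{i\ge1}\Big(H^q(V,\Omega^p_V\otimes L^i)\oplus H^q(V,\Omega^{p-1}_V\otimes L^i)\Big).$$
\end{lem}

\begin{proof}
Let $\pi:Y\to V$ be the relative spectrum of $\bigoplus_{i\ge0}L^i$. The map $Y\to\Spec B$ is proper, contracts the zero section $V$ to the vertex, and is an isomorphism elsewhere. Restriction from $Y$ to $V$ is split by $\pi^*$. So by (H1) and (H2), for $q>0$,
$$H^{p,q}(B)=\ker\big(H^q(Y,\Omega^p_Y)\to H^q(V,\Omega^p_V)\big).$$
The sheaf $\pi_*\Omega^p_Y$ is graded, and its part of degree zero is $\Omega^p_V$. In degree $i\ge1$, contraction with the Euler vector field gives an exact sequence
$$0\to\Omega^p_V\otimes L^i\to(\pi_*\Omega^p_Y)_i\to\Omega^{p-1}_V\otimes L^i\to0.$$
By Cartan's formula, $\frac1i d$ splits this sequence of sheaves of $k$-vector spaces.
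\end{proof}

\begin{prop}\label{Parameters}
For all $l,m\ge0$ there are a finitely generated $k$-algebra $C$ of dimension at most $l+m+1$ and a class $\beta\in H^{l,m}_{\abs}(C)$ whose image in $H^{l,m}(C)$ is non-zero.
\end{prop}

\begin{proof}
For $m=0$ put $B=k$ and $\beta_0=1$. For $m\ge1$ let $V\subset\Pro^{m+1}$ be the Fermat hypersurface of degree $m+3$, and let $B$ be the ring of Lemma \ref{ConeLemma} for $L=\OO_V(1)$. Since $L=\omega_V$, we have $H^m(V,L)=k$. Hence there is a non-zero class $\beta_0$ in $H^{0,m}(B)=H^{0,m}_{\abs}(B)$.

Now take $C=B[s_1,\dots,s_l]$ and $\beta=\beta_0\times(ds_1\wedge\dots\wedge ds_l)$. The image of $\beta$ is non-zero by Lemma \ref{Kunneth}.
\end{proof}

\section{Main construction}

Here we prove Theorem \ref{Bundles}. We first produce a class in $K_0$ and then turn it into a principal bundle.

\begin{prop}\label{Class}
Let $R$, $K$ and $d$ be as in Theorem \ref{Bundles}. There are a finitely generated $k$-algebra $C$ of dimension at most $2d+2$ and a class $\xi\in NK_0(R\otimes C)$ such that
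\begin{itemize}
\item[\rm(1)] $\xi$ has infinite order;
\item[\rm(2)] $\xi$ vanishes in $NK_0(K\otimes C)$;
\item[\rm(3)] $\xi$ has trivial determinant and equals its dual $\xi^\vee$.
\end{itemize}
\end{prop}

\begin{proof}
Let $p$ be the least integer such that $H^{p,q}(R)\ne0$ for some $q>0$, and fix such a $q$. By Lemma \ref{Absolute} there is a class $\alpha\in H^{p,q}_{\abs}(R)$ with non-zero image in $H^{p,q}(R)$. By (H3) we have $p,q\le d$.

Let $r$ be the odd one of the numbers $d$ and $d+1$. Take $C$ and $\beta$ from Proposition \ref{Parameters} with $l=r-p$ and $m=r-q$. Since $q\ge1$, we have $\dim C\le2r\le2d+2$. Consider
$$\alpha\times\beta\in H^{r,r}_{\abs}(R\otimes C).$$
Its image in $H^{r,r}(R\otimes C)$ is the external product of two non-zero classes. So $\alpha\times\beta\ne0$ by Lemma \ref{Kunneth}. On the other hand, $H^{p,q}_{\abs}(K)=0$ by (H2), so $\alpha\times\beta$ vanishes over $K\otimes C$.

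Let $\xi\in NK_0^{(r+1)}(R\otimes C)$ correspond to $(\alpha\times\beta)\otimes t$ under Theorem \ref{NK}. It is a non-zero vector in a $\QQ$-vector space, which gives (1). Naturality gives (2).

Duality is the Adams operation $\psi^{-1}$, and $r+1$ is even, so $\xi^\vee=\xi$. Finally, $\det(\psi^2x)=\det(2x)$ for every class $x$ in $K_0$. Since $r\ge1$, we can write $\xi=\psi^2x-2x$ with $x=\xi/(2^{r+1}-2)$. Hence $\det\xi$ is trivial.
\end{proof}

We use the splitting theorem of Serre and the cancellation theorem of Bass \cite[Ch.~IV]{Ba} in the following form.

\begin{lem}\label{Stable}
Let $S$ be a Noetherian ring and let $n>\dim S$. Every class of rank zero in $K_0(S)$ equals $[P]-n$ for some projective module $P$ of rank $n$. If this class is zero, then $P$ is free.
\end{lem}

\begin{proof}[Proof of Theorem \ref{Bundles}]
Take $C$ and $\xi$ from Proposition \ref{Class}, and set $S=R\otimes C[t]$. Then $\dim S\le3d+3$. Let $n\ge3d+6$ be the rank of $G$. By Lemma \ref{Stable} we have $\xi=[P]-n$, where $P$ is a projective $S$-module of rank $n$. By the same lemma, $P$ becomes free at $t=0$ and over $K\otimes C[t]$.

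Choose a trivialization of $\det P$. This makes $P$ into a principal $SL_n$-bundle. Over any $S$-algebra on which $P$ is free this bundle is trivial, since one can rescale a basis vector to match the trivialization of the determinant.

As $R$ is not a field, $d\ge1$ and $n\ge9$. So $G$ is one of $SL_{n+1}$, $Spin_{2n+1}$, $Sp_{2n}$, $Spin_{2n}$. In each case there is a standard homomorphism $SL_n\to G$. Under it the vector representation of $G$ restricts to
$$W\oplus k,\qquad W\oplus W^\vee\oplus k,\qquad W\oplus W^\vee,\qquad W\oplus W^\vee$$
respectively, where $W=k^n$. Let $\mathcal G_t$ be the induced $G$-bundle. It satisfies (i) and (ii).

The vector bundle associated with $\mathcal G_t$ by the vector representation has reduced class $\xi$ in the first case, and $\xi+\xi^\vee=2\xi$ in the other three. These classes are non-zero, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{CI}}\label{SecCI}

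We begin with isolated singularities.

\begin{prop}\label{Isolated}
Let $k$ be algebraically closed. Let $X$ be an irreducible affine variety of dimension $n\ge4$ with exactly one singular point $x$, at which it is a complete intersection. Then $H^{1,n-2}(X)\ne0$ or $H^{n-1,1}(X)\ne0$.
\end{prop}

\begin{proof}
Assume that both modules vanish. By (H3) we may shrink $X$ around $x$. Let $\mm$ be the ideal of $x$, put $N=\dim_k\mm/\mm^2$, and let $U=X-\{x\}$. We may assume that $X$ is cut out in a smooth affine variety of dimension $N$ with trivial tangent bundle by a regular sequence $f_1,\dots,f_c$, where $c=N-n\ge1$. Each $f_i$ vanishes at $x$ to order at least two.

\smallskip
\emph{Step 1: the module $T=H^1(U,\Omega^{n-1}_U)$.} By adjunction $\omega_U$ is trivial, so $\Omega^{n-1}_U$ is isomorphic to the tangent sheaf of $U$. The Jacobian matrix $J$ therefore gives an exact sequence
$$0\to\Omega^{n-1}_U\to\OO_U^N\xrightarrow{J}\OO_U^c\to0.$$
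The depth of $X$ at $x$ is $n\ge3$, so $H^0(U,\OO_U)=k[X]$ and $H^1(U,\OO_U)=0$. Hence
\begin{equation}\label{T1}
T\cong k[X]^c/J\big(k[X]^N\big).
\end{equation}
All entries of $J$ lie in $\mm$, so $T\ne0$.

\smallskip
\emph{Step 2: comparison with a resolution.} Let $Y\to X$ be any resolution which is an isomorphism over $U$ and whose reduced fibre $E$ over $x$ is a divisor with simple normal crossings. For $p\ge1$ one has
\begin{equation}\label{Log}
H^{p,q}(X)=H^q\big(Y,\Omega^p_Y(\log E)(-E)\big),
\end{equation}
see \cite[Ex.~7.25]{PS}. This is the Mayer--Vietoris sequence of the resolution, together with the fact that $\Omega^p_Y/\Omega^p_Y(\log E)(-E)$ is the $p$-th Du Bois complex of $E$.

Put $\mathcal F=\Omega^{n-1}_Y(\log E)$. Then $\mathcal F^\vee\otimes\omega_Y=\Omega^1_Y(\log E)(-E)$. By Grothendieck duality and local duality \cite[p.~188]{Li}, the group $H^2_E(Y,\mathcal F)$ is dual to the completion at $x$ of $H^{n-2}(Y,\mathcal F^\vee\otimes\omega_Y)$. The latter is $H^{1,n-2}(X)=0$ by (\ref{Log}). Thus $H^1(Y,\mathcal F)\to T$ is surjective.

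Again by (\ref{Log}), $H^1(Y,\mathcal F(-E))=H^{n-1,1}(X)=0$. So $H^1(Y,\mathcal F)$ embeds into $H^1(E,\mathcal F|_E)$. We conclude that
\begin{equation}\label{Subquotient}
T\ \text{ is a subquotient of the $k[X]$-module }\ H^1(E,\mathcal F|_E).
\end{equation}

\emph{Step 3: $x$ is an ordinary double point.} Elements of $\mm$ vanish on $E$, so $\mm T=0$ by (\ref{Subquotient}). By (\ref{T1}), the $N$ columns of $J$ then generate $\mm^{\oplus c}$. This module needs at least $cN$ generators. Hence $c=1$, and the partial derivatives of $f_1$ span $\mm/\mm^2$. In other words, the Hessian of $f_1$ at $x$ is non-degenerate.

\smallskip
\emph{Step 4: a contradiction.} By Step 3 we may take for $Y$ in Step 2 the blow-up of $x$. Then $E$ is a smooth quadric, and the residue map gives an exact sequence
$$0\to\Omega^{n-1}_E\to\mathcal F|_E\to\Omega^{n-2}_E\to0.$$
On a smooth quadric $H^1(E,\Omega^j_E)=0$ for $j\ne1$. Since $n-2\ge2$, we get $H^1(E,\mathcal F|_E)=0$. Now (\ref{Subquotient}) gives $T=0$, contrary to Step 1.
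\end{proof}

\begin{proof}[Proof of Theorem \ref{CI}]
Suppose that $R$ is not regular. Let $\mathfrak p$ be a generic point of its singular locus, and let $n\ge4$ be the height of $\mathfrak p$. By (H3) the ring $R_{\mathfrak p}$ is pre-$\infty$-Du Bois.

Lift to $R_{\mathfrak p}$ a transcendence basis of its residue field over $k$. The lifts generate a subfield $k'\subset R_{\mathfrak p}$, and $R_{\mathfrak p}$ is the local ring of an affine $k'$-variety $X'$ of dimension $n$ at a closed point. After shrinking, this is the only singular point of $X'$. By Lemma \ref{Absolute}, $R_{\mathfrak p}$ is pre-$\infty$-Du Bois over $k'$ as well. By (H2) and (H3), so are $X'$ and its base change to an algebraic closure of $k'$.

This base change is a normal complete intersection with a finite non-empty singular locus. A small irreducible affine neighborhood of one of its singular points contradicts Proposition \ref{Isolated}.
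\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{Criterion}, and of Corollary \ref{Cones}}

\begin{proof}[Proof of Theorem \ref{Main}]
If $\OO$ is regular, we may shrink $X$ to make it smooth. Then (ii) is \cite[Thm.~1.1]{PSV}. Clearly (ii) implies (iii). If (iii) holds, then $\OO$ is pre-$\infty$-Du Bois, since otherwise Theorem \ref{Bundles} gives a counterexample with $A=C[t]$. So $\OO$ is regular by Theorem \ref{CI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Criterion}]
Conditions (ii) and (iii) are equivalent by Lemma \ref{Stable}.

Assume (ii). Proposition \ref{Class} shows that $R$ is pre-$\infty$-Du Bois. Taking $A=k$ gives $NK_0(R)=0$, so $R^+=R$ by Theorem \ref{NK}. Thus (i) holds.

Assume (i). We check injectivity on each summand in Theorem \ref{NK}. By (H4) and Lemma \ref{Kunneth} we have $(R\otimes A)^+=R\otimes A^+$. In characteristic zero also $(R\otimes A)_{\red}=R\otimes A_{\red}$. The same formulas hold with $K$ in place of $R$. So in weight one we are dealing with the map
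$$R\otimes(A^+/A_{\red})\to K\otimes(A^+/A_{\red}),$$
which is injective.

For the higher weights choose sections $s$ for $R$ as in Lemma \ref{AbsKunneth}. By (H4), $H^{j,0}(R)$ is a $k$-subspace of $\Omega^j_{K/k}$. Hence the composite of $s$ with $H^{j,0}_{\abs}(R)\to\Omega^j_{K/\QQ}$ extends to a $k$-linear section of $\Omega^j_{K/\QQ}\to\Omega^j_{K/k}$. Apply Lemma \ref{AbsKunneth} to $R$ and to $K$ with these compatible sections. It identifies the map $H^{r,r}_{\abs}(R\otimes A)\to H^{r,r}_{\abs}(K\otimes A)$ with the direct sum of the maps
$$H^{j,0}(R)\otimes H^{r-j,r}_{\abs}(A)\to\Omega^j_{K/k}\otimes H^{r-j,r}_{\abs}(A).$$
Each of them is injective, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cones}]
The condition on kernels implies item (iii) of Theorem \ref{Criterion}. This proves necessity.

Conversely, let $R$ be seminormal and pre-$\infty$-Du Bois. Let $P$ be a projective $R\otimes A$-module of rank $n>\dim(R\otimes A)$ which is free over $K\otimes A$. Then $P$ is free over $R_f\otimes A$ for some non-zero $f\in R$. We use the Swan--Weibel homotopy $\nu:R\to R[t]$, which sends $a\in R_i$ to $at^i$. Put $P_t=\nu^*P$. This is a module over $R\otimes A[t]$ whose value at $t=1$ is $P$.

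The module $P_t$ becomes free after inverting $\nu(f)$, and $\nu(f)$ is a monic polynomial up to a factor in $K^\times$. By the theorem of Horrocks, Quillen and Suslin \cite[Thm.~3]{Q}, a finitely generated projective module over a polynomial ring $S[t]$ is free if it becomes free after inverting a monic polynomial. So $P_t$ is free over $K\otimes A[t]$.

The value of $P_t$ at $t=0$ is $R\otimes Q$, where the $A$-module $Q$ is the restriction of $P$ to the vertex. Hence $K\otimes Q$ is free, and so is $R_g\otimes Q$ for some $g\ne0$. Specializing at a $k$-point of $\Spec R_g$ shows that $Q$ is free.

Thus $[P_t]-n$ lies in the kernel of $NK_0(R\otimes A)\to NK_0(K\otimes A)$, which is zero by Theorem \ref{Criterion}. Setting $t=1$ gives $[P]=n$, and $P$ is free by Lemma \ref{Stable}.

The last assertion follows from Lemma \ref{ConeLemma}, because the section ring of an ample line bundle on a smooth projective variety is normal.
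\end{proof}

\begin{thebibliography}{CHWW3}

\bibitem[Ba]{Ba} \emph{Bass, H.} Algebraic $K$-theory, Benjamin, New York, 1968.

\bibitem[\v Ce]{Ce} \emph{\v Cesnavi\v cius, K.} Grothendieck--Serre in the quasi-split unramified case, Forum Math. Pi 10 (2022), e9.

\bibitem[CHW]{CHW} \emph{Corti\~nas, G.; Haesemeyer, C.; Weibel, C.} $K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst, J. Amer. Math. Soc. 21 (2008), 547--561.

\bibitem[CHWW1]{CHWW1} \emph{Corti\~nas, G.; Haesemeyer, C.; Walker, M.; Weibel, C.} Bass' $NK$ groups and cdh-fibrant Hochschild homology, Invent. Math. 181 (2010), 421--448; arXiv:0802.1928.

\bibitem[CHWW2]{CHWW2} \emph{Corti\~nas, G.; Haesemeyer, C.; Walker, M.; Weibel, C.} A negative answer to a question of Bass, Proc. Amer. Math. Soc. 139 (2011), 1187--1200.

\bibitem[CHWW3]{CHWW3} \emph{Corti\~nas, G.; Haesemeyer, C.; Walker, M.; Weibel, C.} $K$-theory of cones of smooth varieties, J. Algebraic Geom. 22 (2013), 13--34.

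\bibitem[F]{F} \emph{Fedorov, R.} Affine Grassmannians of group schemes and exotic principal bundles over $\mathbb A^1$, Amer. J. Math. 138 (2016), 879--906.

\bibitem[FP]{FP} \emph{Fedorov, R.; Panin, I.} A proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing infinite fields, Publ. Math. IH\'ES 122 (2015), 169--193.

\bibitem[FL]{FL} \emph{Friedman, R.; Laza, R.} The higher Du Bois and higher rational properties for isolated singularities, J. Algebraic Geom. 33 (2024), 493--520.

\bibitem[Gr]{Gr} \emph{Grothendieck, A.} Torsion homologique et sections rationnelles, in Anneaux de Chow et applications, S\'eminaire Chevalley, Paris, 1958.

\bibitem[SGA2]{SGA2} \emph{Grothendieck, A.} Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux, North-Holland, Amsterdam, 1968.

\bibitem[Gu]{Gu} \emph{Gubeladze, J.} Anderson's conjecture and the maximal monoid class over which projective modules are free, Math. USSR-Sb. 63 (1989), 165--180.

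\bibitem[Guo]{Guo} \emph{Guo, N.} Grothendieck--Serre for quasi-split groups over two-dimensional regular local rings, Preprint, 2026, arXiv:2611.29864.

\bibitem[HW]{HW} \emph{Haesemeyer, C.; Weibel, C.} $K_2$-regularity and normality, Preprint, 2025, arXiv:2501.01567.

\bibitem[HJ]{HJ} \emph{Huber, A.; J\"order, C.} Differential forms in the h-topology, Algebr. Geom. 1 (2014), 449--478.

\bibitem[KM]{KM} \emph{Krishna, A.; Morrow, M.} Analogues of Gersten's conjecture for singular schemes, arXiv:1508.05621.

\bibitem[Li]{Li} \emph{Lipman, J.} Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978), 151--207.

\bibitem[Liu]{Liu} \emph{Liu, F.} The unramified Grothendieck--Serre conjecture, Preprint, 2026, arXiv:2609.20015.

\bibitem[MVW]{MVW} \emph{Mazza, C.; Voevodsky, V.; Weibel, C.} Lecture notes on motivic cohomology, Clay Math. Monographs 2, Amer. Math. Soc., 2006.

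\bibitem[NS]{NS} \emph{Namikawa, Y.; Steenbrink, J.} Global smoothing of Calabi--Yau threefolds, Invent. Math. 122 (1995), 403--419.

\bibitem[Pa]{Pa} \emph{Panin, I.} Proof of the Grothendieck--Serre conjecture on principal bundles over regular local rings containing a field, Izv. Math. 84 (2020), 780--795.

\bibitem[PSV]{PSV} \emph{Panin, I.; Stavrova, A.; Vavilov, N.} On Grothendieck--Serre's conjecture concerning principal $G$-bundles over reductive group schemes: I, Compos. Math. 151 (2015), 535--567.

\bibitem[PS]{PS} \emph{Peters, C.; Steenbrink, J.} Mixed Hodge structures, Springer, Berlin, 2008.

\bibitem[Q]{Q} \emph{Quillen, D.} Projective modules over polynomial rings, Invent. Math. 36 (1976), 167--171.

\bibitem[Se]{Se} \emph{Serre, J.-P.} Espaces fibr\'es alg\'ebriques, in Anneaux de Chow et applications, S\'eminaire Chevalley, Paris, 1958.

\bibitem[Sh]{Sh} \emph{Shen, W.} On higher Du Bois singularities and $K$-regularity, Preprint, 2025, arXiv:2504.12402.

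\bibitem[SVV]{SVV} \emph{Shen, W.; Venkatesh, S.; Vo, A.~D.} On $k$-Du Bois and $k$-rational singularities, arXiv:2306.03977.

\end{thebibliography}
\end{document}
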